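\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{fm}}
\newcommand{\kum}{\mathfrak{kum}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hmp}{Haar Measure Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short construction of nonmeasurable subgroups]{A short construction of\\ Haar-nonmeasurable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C10, 28A05, 22C05, 03E17}
\keywords{Haar measure, nonmeasurable subgroup, profinite group, Fubini--Markov number, Baire property}

\begin{document}

\begin{abstract}
Prze\'zdziecki, Szewczak, and Tsaban proved that an infinite metrizable profinite group $G$ has a Haar-nonmeasurable subgroup if $\non(\cN)\le\fm(G)$, an inequality that follows from the Continuum Hypothesis. We give a short proof. It uses neither the Steinhaus Theorem nor dense subgroups, and its transfinite recursion has no inductive hypothesis to preserve. The proof also works for Baire category.
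\end{abstract}

\maketitle

\section{Introduction}

A probability space has no room for infinitely many disjoint sets of the same positive measure. This observation, which underlies Vitali's nonmeasurable set, also bears on the following question.

\begin{hmp}
Must an infinite compact group contain a subgroup that is not Haar measurable?
\end{hmp}

The question was posed by Saeki and Stromberg~\cite{SS}. The answer is positive for abelian groups~\cite[16.13(d)]{HR} and, by work of Hern\'andez, Hofmann, and Morris~\cite{HHM}, for all groups except possibly the metrizable profinite ones. For these, Brian and Mislove~\cite{BM} gave a positive answer when $\non(\cN)$, the least cardinality of a nonnull subset of the Cantor space, is below the cardinality $\fc$ of the continuum. Prze\'zdziecki, Szewczak, and Tsaban~\cite{PST} then introduced a cardinal $\fm(G)$, and gave a positive answer when $\non(\cN)\le\fm(G)$. This inequality holds under the Continuum Hypothesis; Paolini and Shelah~\cite{PS} showed that it can consistently fail. Our purpose is to simplify the proof of the theorem of~\cite{PST}, under the same hypothesis.

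The proof in~\cite{PST}, the only earlier one we know, begins with a countable dense subgroup. By counting the values that word maps take with positive probability, it finds a special element $b$ outside this subgroup. It then builds an increasing chain of subgroups, checking at each step that $b$ is still omitted and that every equation $w=b$ with coefficients in the enlarged subgroup still has a null solution set. The union is proper, dense, and nonnull, and the Steinhaus Theorem shows that it is nonmeasurable.

We aim instead at a nonnull subgroup of \emph{infinite index}, so that Vitali's observation suffices. We pick a sequence of points, each avoiding certain null sets defined from its predecessors, and check nothing along the way. Afterwards we see that no point lies in the subgroup generated by its \emph{successors}, because the graph of a word map is null. The tails of the sequence therefore generate a strictly decreasing chain of subgroups, and the $\omega$th of them has infinite index. The dense subgroup, the special element, the inductive hypotheses, and the Steinhaus Theorem all drop out.

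The null sets to be avoided, and the idea of avoiding them while diagonalizing against all null sets, are taken from~\cite{PST}. The case $\non(\cN)<\fc$ is that of~\cite{BM}. Discarding some members of a nonnull independent set is a classical device for Hamel bases, such as those of Burstin~\cite{Bur}, and obtaining independence by avoiding null relations goes back at least to Mycielski~\cite{Myc}.

\section{The main theorem}

Let $G$ be an infinite metrizable compact group, with identity element $e$; we shall not need $G$ to be profinite. We write $\mu$ for the completed Haar probability measure on each power $G^n$. This includes the one-point group $G^0$, whose only null subset is empty. For $n\ge1$, the \emph{fiber} of a set $A\subseteq G^n$ over a point $g\in G$ is
\[
A_g:=\set{h\in G^{n-1}}{(h,g)\in A}.
\]
We recall the notions of~\cite{PST}, keeping track of coefficients.

\begin{defn}\label{dfn:fm}
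Let $C\subseteq G$. A \emph{Markov set over $C$} is the set of solutions in $G^n$ of an equation $w(x_1,\dots,x_n)=e$, where $n\ge 1$ and $w$ is a group word, not necessarily reduced, with coefficients from $C$. A \emph{Fubini--Markov set over $C$} is a set of the form
\[
\set{g\in G}{A_g\text{ is not null}},
\]
where $A$ is a null Markov set over $C$. The cardinal $\fm(G)$ is the least size of a family of Fubini--Markov sets over $G$ that covers almost all of $G$.
\end{defn}

For $n=1$ the displayed set is $A$ itself, so this definition combines the two cases of the one in~\cite{PST}. Counting words shows that there are at most $|C|+\aleph_0$ Fubini--Markov sets over $C$.

\begin{lem}\label{lem:vitali}
\leavevmode
\begin{enumerate}
\item Every measurable subgroup of infinite index in $G$ is null.
\item For $n\ge1$, the graph of a continuous map $G^{n-1}\to G$ is null in $G^n$.
\end{enumerate}
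\end{lem}

\begin{proof}
Each of these sets is measurable and has infinitely many pairwise disjoint translates: the cosets in (1), and the translates by $(e,\dots,e,g)$, for $g\in G$, in (2).
\end{proof}

In particular, points are null. Any two standard Borel probability spaces whose points are null are isomorphic~\cite[Theorem~17.41]{Kec}. Thus, like the Cantor space, $G$ has $\fc$ points, $\fc$ Borel null sets, and a nonnull subset of cardinality $\non(\cN)$.

\begin{thm}[Prze\'zdziecki--Szewczak--Tsaban]\label{thm:main}
If $\non(\cN)\le\fm(G)$, then some subgroup of $G$ is not Haar measurable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:vitali}(1), it suffices to find a nonnull subgroup of infinite index. If $\non(\cN)<\fc$, any nonnull set of cardinality less than $\fc$ generates one. So assume that $\non(\cN)=\fc$, and hence $\fc\le\fm(G)$.

List the Borel null subsets of $G$ as $N_\alpha$ for $\omega\le\alpha<\fc$, and put $N_\alpha:=\emptyset$ for $\alpha<\omega$. For each $\alpha<\fc$ in turn, pick a point $g_\alpha\in G\setminus N_\alpha$ that lies in no Fubini--Markov set over $\set{g_\beta}{\beta<\alpha}$. This is possible, as there are fewer than $\fm(G)$ such sets. Let
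\[
H_\alpha:=\langle\, g_\beta : \alpha\le\beta<\fc\,\rangle .
\]

We claim that $g_\alpha\notin H_{\alpha+1}$ for all $\alpha$. Otherwise,
\[
g_{\alpha_n}=w(g_{\alpha_1},\dots,g_{\alpha_{n-1}})
\]
for some ordinals $\alpha_1>\dots>\alpha_n$ and some word $w$ without coefficients. Let $A^{(n)}\subseteq G^n$ be the graph of $w$, defined by the equation $w(x_1,\dots,x_{n-1})x_n^{-1}=e$. It is null by Lemma~\ref{lem:vitali}(2). For $k=n,\dots,1$, let $A^{(k-1)}$ be the fiber of $A^{(k)}$ over $g_{\alpha_k}$. The set $A^{(k)}$ is Markov over $\set{g_{\alpha_i}}{k<i\le n}$, and these points were picked before $g_{\alpha_k}$. By the choice of $g_{\alpha_k}$, if $A^{(k)}$ is null then so is $A^{(k-1)}$. Hence $A^{(0)}$ is null, that is, empty. This says that $(g_{\alpha_1},\dots,g_{\alpha_n})$ is not on the graph of $w$, a contradiction.

Thus $H_0\supsetneq H_1\supsetneq H_2\supsetneq\dotsb\supseteq H_\omega$, and so $H_\omega$ has infinite index. It is nonnull, since $g_\alpha\in H_\omega\setminus N_\alpha$ whenever $\omega\le\alpha<\fc$.
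\end{proof}

The Baire category version in~\cite{PST} follows in the same way, without the Pettis Theorem. Define $\non(\cM)$ and $\kum(G)$ as we defined $\non(\cN)$ and $\fm(G)$, with meager sets in the role of null sets.

\begin{thm}[Prze\'zdziecki--Szewczak--Tsaban]\label{thm:cat}
If $G$ is profinite and $\non(\cM)\le\kum(G)$, then some subgroup of $G$ lacks the Baire property.
\end{thm}

\begin{proof}
A nonmeager set $A\subseteq G^n$ with the Baire property is comeager in some nonempty open set $U$. If translates $sA$ and $tA$ are disjoint, then $sU\cap tU$ is open and meager, hence empty. Since $\mu(U)>0$, the set $A$ cannot have infinitely many pairwise disjoint translates. This gives the category form of Lemma~\ref{lem:vitali}. Being homeomorphic to the Cantor space, $G$ has a nonmeager subset of cardinality $\non(\cM)$. The proof of Theorem~\ref{thm:main} now applies, reading \emph{meager} for \emph{null}.
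\end{proof}

For category, a longer argument removes the hypothesis. Po\'or~\cite{Poo} proved that every nondiscrete locally compact group has a null nonmeager subgroup. In a compact group, such a subgroup has infinite index, and so it lacks the Baire property.

\section{Dense subgroups of large index}

The recursion in~\cite{PST} produces a dense subgroup. Although we did not need density, it is available: take $C$ countable and dense in the following proposition. The group $G$ is still any infinite metrizable compact group.

\begin{prop}
If $\non(\cN)\le\fm(G)$, then every set $C\subseteq G$ with $|C|<\fc$ is contained in a nonmeasurable subgroup of index $\fc$.
\end{prop}

\begin{proof}
If $\non(\cN)<\fc$, take the subgroup generated by $C$ and a nonnull set of cardinality less than $\fc$. Otherwise, split $\fc$ into two sets $I$ and $J$ of cardinality $\fc$. List the Borel null sets as $N_\alpha$ for $\alpha\in I$, and put $N_\alpha:=\emptyset$ for $\alpha\in J$. For each $\alpha<\fc$, pick $g_\alpha\notin N_\alpha$ outside all Fubini--Markov sets over $C\cup\set{g_\beta}{\beta<\alpha}$. The subgroup $H$ generated by $C\cup\set{g_\alpha}{\alpha\in I}$ is nonnull.

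Taking successive fibers, as in the proof of Theorem~\ref{thm:main}, shows that no tuple $(g_{\alpha_1},\dots,g_{\alpha_n})$ with $\alpha_1>\dots>\alpha_n$ lies in a null Markov set over $C$. The graph of a word with coefficients from $C$ is such a set, in any order of the coordinates. Hence no $g_\alpha$ lies in the subgroup generated by $C\cup\set{g_\beta}{\beta\ne\alpha}$. The cosets $g_\alpha H$, for $\alpha\in J$, are therefore distinct, and Lemma~\ref{lem:vitali}(1) applies.
\end{proof}

\end{document}
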